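\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Rel}{Rel}

\newtheorem{MainThm}{Theorem}
\renewcommand{\theMainThm}{\Alph{MainThm}}
\newtheorem{MainCor}[MainThm]{Corollary}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{lemma}[Thm]{Lemma}
\newtheorem{prop}[Thm]{Proposition}
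\newtheorem{Qu}[Thm]{Question}
\theoremstyle{definition}
\newtheorem{defi}[Thm]{Definition}
\newtheorem{example}[Thm]{Example}
\newtheorem{Bem}[Thm]{Remark}
\newtheorem*{Not}{Notation}
\numberwithin{equation}{section}

\title[Singularities of locally acyclic cluster algebras]{Classification and resolution of singularities of locally acyclic cluster algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the singularities of all locally acyclic cluster algebras, with arbitrary invertible coefficients and in every characteristic. We give normal forms, show that each of them occurs, and prove that an arrangement of subgroups of a formal torus is a complete invariant. We also construct resolutions of these singularities in every characteristic.
\end{abstract}

\maketitle

\section{Introduction}

A cluster algebra, in the sense of Fomin and Zelevinsky \cite{FZ}, is generated by a family of rational functions which mutation produces from one integer matrix. Its spectrum contains many open tori, but it can be singular. Benito, Faber, Mourtada and Schober \cite{BFMS1} raised two questions about these singularities, which we restate in a slightly sharper form.

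\begin{Qu}
Which complete local rings occur on the spectrum of a cluster algebra, and when are two of them isomorphic?
\end{Qu}

\begin{Qu}
Can the singularities be resolved, in any characteristic, by a procedure governed by the combinatorics of the algebra?
\end{Qu}

Classifications are known for a few families. For finite type and trivial coefficients, the singularities are listed in \cite[Theorem~A]{BFMS1} and resolved in \cite[Corollary~B]{BFMS1}. The sequel \cite{BFMS2} adds coefficients and treats rank two. Recently, Faber and Schober \cite{FS} settled the case of trees with one branch vertex. These papers proceed by eliminating variables with the help of continuant polynomials.

For Muller's much larger class of \emph{locally acyclic} cluster algebras \cite{M13,M14} there are qualitative results. These algebras are normal local complete intersections, and in characteristic zero they are regular if the exchange matrix has full rank \cite{M13}. They have canonical singularities in characteristic zero and are strongly $F$-regular in positive characteristic \cite{BMRS}. For acyclic seeds, a finer sufficient condition for smoothness is given in \cite[\S2]{LL}.

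Here we answer both questions for all locally acyclic cluster algebras. The class contains every acyclic cluster algebra, hence the families above, and also the cluster algebras of open positroid varieties \cite{MS}. Some hypothesis of this kind is needed, since a general cluster algebra is not even noetherian \cite{M13}.

\begin{Not}
Let $K$ be a field of characteristic $p\ge0$. Let $\cA$ be a skew-symmetrizable cluster algebra of geometric type over $\ZZ$, with its frozen variables inverted. A \emph{cluster scheme} $X$ is the spectrum of the ring obtained from $\cA\otimes K$ by specializing some of the frozen variables, possibly none, to elements of $K^\times$. This covers the varieties of \cite{BFMS1} and the fibers studied in \cite{BFMS2,FS}. We call $X$ locally acyclic if $\cA$ is.

Given a seed, $B=(b_{ji})$ is its extended exchange matrix without the rows of the specialized variables. A set $F$ of mutable indices is \emph{independent} if $b_{ji}=0$ for all $i,j\in F$. We then write $B_F$ for the submatrix with columns in $F$ and rows outside $F$.
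\end{Not}

The normal forms are as follows. For an integer $r\times s$ matrix $C=(\chi_{ki})$, put
\[
f_i:=\prod_{k=1}^r(1+t_k)^{\chi_{ki}}-1,\qquad
R(C):=\frac{K[[t_1,\dots,t_r,x_1,y_1,\dots,x_s,y_s]]}{\langle x_1y_1-f_1,\dots,x_sy_s-f_s\rangle}.
\]
The \emph{arrangement} of $C$ is the unordered list of the ideals $\langle f_i\rangle\subset K[[t]]$. Each of them defines a subgroup of the formal torus. We call $C$ \emph{reduced} if the $\ZZ_{(p)}$-span of its rows contains no standard basis vector, where $\ZZ_{(0)}=\QQ$.

\begin{MainThm}\label{Thm:A}
Let $K$ be algebraically closed and let $X$ be a locally acyclic cluster scheme.
\begin{enumerate}
\item For every closed point $P\in X$ there are a seed and an independent set $F$ such that $B_F$ is reduced and $\widehat\cO_{X,P}\cong R(B_F)$. The point is singular if and only if $F\ne\varnothing$.
\item Every $R(C)$ with $C$ reduced occurs on some acyclic cluster scheme. If $C$ has no zero column, then it occurs, with trivial coefficients, for a quiver in which every vertex is a sink or a source.
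\item Let $C,C'$ be reduced. Then $R(C)\cong R(C')$ as $K$-algebras if and only if $C,C'$ have the same size and an automorphism of $K[[t]]$ carries one arrangement to the other. For $p=0$, this holds if and only if $C'=GCD$ for invertible rational matrices $G,D$ with $D$ monomial.
\item Suppose that $X$ has an acyclic seed. The complete local rings at closed points of $X$ are exactly the $R(B_F)$, where $F$ runs through the admissible sets of this seed. Moreover,
\[
\Sing(X)=\bigcup_F V(x_i,x_i'\mid i\in F),
\]
where $F$ runs through the admissible sets with $\rk_K B_F<|F|$.
\end{enumerate}
\end{MainThm}

Admissibility is explained in Definition~\ref{Def:adm}. For trivial coefficients, an independent set $F$ is admissible if $p=2$, or if every integer vector in $\ker B_F$ has even coordinate sum.

\begin{MainCor}\label{Cor:B}
Let $K$ be algebraically closed.
\begin{enumerate}
\item The hypersurface singularities of locally acyclic cluster schemes are exactly the cylinders over
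\[
x_1y_1+\sum_{i=2}^s(x_iy_i)^{q_i}=0\qquad\text{and}\qquad x_1y_1+\sum_{i=2}^s(x_iy_i)^{q_i}+t^q=0 .
\]
Here $s\ge1$, and $q_i\ge1$ and $q>1$ are powers of $p$, with $q_i<q$ in the second form. For $p=0$ only the first form occurs, with all $q_i=1$.
\item Their isolated singularities are exactly those of type $A_1$ in odd dimension and, if $p>0$, those of type $A_{p^e-1}$, $e\ge1$, in positive even dimension.
\end{enumerate}
\end{MainCor}

Thus isolated singularities of type $D$ or $E$ never appear. On the other hand, already in dimension six and for $p=0$ there are infinitely many singularities, distinguished by a cross-ratio (Remark~\ref{Rk:moduli}).

The next theorem extends \cite[Corollary~B]{BFMS1} to the same generality.

\begin{MainThm}\label{Thm:C}
Let $X$ be a locally acyclic cluster scheme. Assume that $K$ is perfect, or that no frozen variable is specialized.
\begin{enumerate}
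\item There is a projective birational morphism $Y\to X$ with $Y$ smooth, which is an isomorphism over the regular locus, and for which the preimage of $\Sing(X)$ is a simple normal crossings divisor.
\item For a suitable closed embedding of $X$ in an affine space, there is a finite sequence of blowups in smooth torus invariant centers, disjoint from the regular locus of $X$, after which the strict transform of $X$ is smooth and has simple normal crossings with the exceptional divisors.
\end{enumerate}
\end{MainThm}

In \emph{good} characteristic the resolution is completely explicit. One adds principal coefficients and blows up the loci $V(x_i,x_i'\mid i\in F)$ with $B_F$ reduced, in order of decreasing $|F|$ (Proposition~\ref{Prop:good}). For a given $\cA$, the good characteristics include $0$ and all but finitely many primes. For quivers on trees with all coefficients specialized, every characteristic is good. In the remaining characteristics, the proof of (2) needs the freedom to choose the embedding. The explicit resolution sharpens the characteristic zero result of \cite{BMRS}.

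\begin{MainCor}\label{Cor:D}
In characteristic zero, a normal locally acyclic cluster scheme has terminal singularities. In particular, this applies to $\Spec(\cA\otimes K)$.
\end{MainCor}

We work in Muller's charts, which also underlie the stratification of Lam and Speyer \cite{LS}. With these, parts (1), (2) and (4) of Theorem~\ref{Thm:A} follow quickly. The main work lies in Theorem~\ref{Thm:A}(3) and Theorem~\ref{Thm:C}, above all for $p>0$. For the first, we show that the natural torus action on $R(C)$ is determined by the ring up to conjugacy. For the second, we find centers which do not depend on the seed. Gaussian elimination with a suitable pivot rule then shows that normalizing the strict transform leaves only quotient singularities by diagonalizable groups. These are removed by Bergh's destackification \cite{Bergh}.

Section~\ref{sec:basics} recalls the charts, and Section~\ref{sec:models} studies the rings $R(C)$. In Section~\ref{sec:class} we prove Theorem~\ref{Thm:A} and Corollary~\ref{Cor:B}, and specialize them to trees and to finite type. Section~\ref{sec:res} contains the proofs of Theorem~\ref{Thm:C} and Corollary~\ref{Cor:D}.

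\section{Cluster algebra basics}\label{sec:basics}

Fix a seed. Let $x_1,\dots,x_n$ be its mutable variables, let $x_{n+1},\dots,x_m$ be the frozen variables which are not specialized, and let $b_1,\dots,b_n\in\ZZ^m$ be the columns of $B$. On $X$ the exchange relations read
\begin{equation}\label{eq:exchange}
x_ix_i'=\gamma_i^+x^{[b_i]_+}+\gamma_i^-x^{[-b_i]_+},\qquad \gamma_i^\pm\in K^\times,
\end{equation}
where $[\,\cdot\,]_+$ is the componentwise positive part. Put $\lambda_i:=-\gamma_i^+/\gamma_i^-$. If nothing is specialized, then $\lambda_i=-1$.

\begin{Thm}[Muller \cite{M13,M14}]\label{Thm:Muller}
Let $S$ be an independent set of a seed of $\cA$. Then $\cA[x_j^{-1}\mid j\notin S]$ is the cluster algebra obtained by freezing all indices outside $S$. It is generated over the Laurent polynomials in the variables outside $S$ by the $x_i,x_i'$ with $i\in S$, subject only to their exchange relations. The algebra $\cA$ is locally acyclic if and only if these localizations, for varying seeds and sets $S$, cover $\Spec(\cA)$.
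\end{Thm}

We call the corresponding open set $X_S\subseteq X$ a \emph{chart}. Let $T$ be the torus with coordinates $x_j$, $j\in\{1,\dots,m\}\setminus S$. For $i\in S$ put $y_i:=-x_i'/(\gamma_i^-x^{[-b_i]_+})$. Then
\begin{equation}\label{eq:chart}
X_S=V\big(1+x_iy_i-\lambda_ix^{b_i}\mid i\in S\big)\subseteq\A^{2|S|}\times T .
\end{equation}
This scheme is flat over $T$, and its fibers are products of reduced conics. So it is a geometrically reduced complete intersection of dimension $m$.

The following is well known, see \cite[\S3]{LS}.

\begin{lemma}\label{L:acyclic}
The charts of a single acyclic seed cover $X$.
\end{lemma}

\begin{proof}
Let $S$ be the set of all $i$ such that $x_i$ vanishes at a given point. If $S$ is not independent, the quiver induced on $S$ has a sink $i$ which is not isolated. Then exactly one term on the right of \eqref{eq:exchange} vanishes at the point, which contradicts $x_i=0$.
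\end{proof}

\begin{defi}\label{Def:adm}
An independent set $F$ is \emph{admissible} if $\prod_{i\in F}\lambda_i^{a_i}=1$ for all $a\in\ZZ^F$ with $B_Fa=0$.
\end{defi}

If $K$ is algebraically closed, then $K^\times$ is divisible. So $F$ is admissible exactly when the equations $\lambda_ix^{b_i}=1$, $i\in F$, have a common solution in the torus.

\section{The local models}\label{sec:models}

In this section $K$ is algebraically closed. Let $C$ have columns $\chi_1,\dots,\chi_s$ in $M:=\ZZ^r$, and let $\Lambda:=K[[t_1,\dots,t_r]]$. For $\chi\in M$ write $[\chi]:=\prod_k(1+t_k)^{\chi_k}$, so that $f_i=[\chi_i]-1$. If $\psi_1,\dots,\psi_r\in M$ form a basis of $M\otimes K$, then the $[\psi_k]-1$ are coordinates of $\Lambda$.

For a nonzero integer $a$, let $q(a)$ be the largest power of $p$ dividing $a$, with $q(a):=1$ if $p=0$. For $p=0$, divisibility by $p$ means vanishing. We have $(1+t)^a-1=(\epsilon t)^{q(a)}$ for a unit $\epsilon$. By telescoping,
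\begin{equation}\label{eq:telescope}
\prod_k(1+t_k)^{a_k}-1=\sum_k\Big(\prod_{l<k}(1+t_l)^{a_l}\Big)\big((1+t_k)^{a_k}-1\big)=\sum_{a_k\ne0}\epsilon_k\,t_k^{q(a_k)},
\end{equation}
where the $\epsilon_k$ are units of $K[t]_{\langle t\rangle}$. Up to isomorphism, $R(C)$ is unchanged by $GL_r(\ZZ)$, and by multiplying a column by an integer not divisible by $p$.

\subsection{Critical sets and split columns}
For $J\subseteq\{1,\dots,s\}$, let $M_J\subseteq M$ be the saturation of the subgroup generated by the $\chi_j$, $j\in J$.

\begin{defi}
A nonempty set $F\subseteq\{1,\dots,s\}$ is \emph{critical} if, for some $e\ge1$, it is the support of a relation $\sum a_i\chi_i=0$ in $M/p^eM$ with $a_i\in\ZZ/p^e\ZZ$. An index is \emph{split} if it lies in no critical set.
\end{defi}

\begin{lemma}\label{L:critical}
For $i\notin J$, the following are equivalent:
\begin{enumerate}
\item[(a)] no critical set $F$ satisfies $i\in F\subseteq J\cup\{i\}$;
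\item[(b)] $\chi_i\notin pM+M_J$;
\item[(c)] some linear form $\ell\colon M\to\ZZ$ vanishes on $M_J$ and satisfies $p\nmid\ell(\chi_i)$.
\end{enumerate}
In particular, $C$ is reduced if and only if no index is split.
\end{lemma}

\begin{proof}
Since $M/M_J$ is free, (b) implies (c). Applying $\ell$ to a relation shows that (c) implies (a). If (b) fails, then $a\chi_i=ap\psi+\sum_{j\in J}a_j\chi_j$ for some $\psi\in M$ and integers $a\ne0$, $a_j$. Modulo $p\,q(a)$ this is a relation in which the coefficient of $\chi_i$ is nonzero, so (a) fails. For the last claim, use (c) with $J$ the complement of $i$.
\end{proof}

\begin{lemma}\label{L:split}
\begin{enumerate}
\item The embedding dimension of $R(C)$ exceeds its dimension by $s-\rk_KC$. The ring is regular if and only if there is no critical set.
\item If $i$ is split, then $R(C)\cong R(C')$, where $C'$ arises by deleting column $i$ and adding a zero row.
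\item Let $\phi\colon\Lambda\to K[[z_1,\dots,z_d]]$ be a local homomorphism of $K$-algebras with $\phi(f_j)=0$ for all $j\ne i$. If the differential form $d\phi(f_i)$ is nonzero, then $i$ is split.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The ring has dimension $r+s$, and the linear part of $f_i$ is $\sum_k\chi_{ki}t_k$. This gives the first claim. A linear dependence over the prime field has critical support. Conversely, for $p>0$, some multiple of a nonzero relation modulo $p^e$ has order $p$. Dividing it by $p^{e-1}$ gives a dependence modulo $p$.

(2) Take $\ell$ as in Lemma~\ref{L:critical}(c), and a basis of $M$ whose last $r-1$ members span $\ker\ell$. In the corresponding coordinates, $f_j\in K[[t_2,\dots,t_r]]$ for $j\ne i$, and $f_i,t_2,\dots,t_r$ are coordinates of $\Lambda$. The equation $x_iy_i=f_i$ eliminates the coordinate $f_i$ and leaves two free variables $x_i,y_i$. In $R(C')$ their place is taken by $t_1$ and the variable of the new row.

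(3) The map $\chi\mapsto d\log\phi([\chi])$ is additive and kills $pM$. Let $J$ be the complement of $i$. For $\chi\in M_J$, the series $\phi([\chi])$ is a root of unity with constant term $1$, hence equals $1$. So the map kills $pM+M_J$, but it does not kill $\chi_i$.
\end{proof}

\subsection{The isomorphism problem}
An action of a torus on a complete local $K$-algebra $(R,\fm)$ means a compatible system of algebraic actions on the $R/\fm^k$. Tori are linearly reductive in every characteristic, so eigenvectors in $\fm/\fm^2$ lift to eigenvectors in $\fm$. The next lemma is a form of the conjugacy of maximal tori; compare \cite{HM} in characteristic zero.

\begin{lemma}\label{L:commute}
If tori $H,H'$ act on $R=R(C)$, then $H$ commutes with $gH'g^{-1}$ for some automorphism $g$ of $R$.
\end{lemma}

\begin{proof}
For $k\ge2$, let $G_k\subseteq\Aut(R/\fm^k)$ be the subgroup generated by the images of $H$ and $H'$. It is closed and connected, and $G_{k+1}\to G_k$ is onto with unipotent kernel. We construct tori $T_k\subseteq G_k$ and compatible elements $g_k\in G_k$ such that $T_k$ contains the images of $H$ and $g_kH'g_k^{-1}$.

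For $k=2$, use the conjugacy of maximal tori in $G_2$. Given $T_k$ and $g_k$, the identity component of the preimage of $T_k$ in $G_{k+1}$ is connected and solvable. Let $T_{k+1}$ be a maximal torus of it which contains the image of $H$. Any lift of $g_k$ conjugates $H'$ into this solvable group. By \cite[Theorem~10.6]{Borel}, a unipotent element of the group conjugates it further into $T_{k+1}$. That element maps to $1$ in $T_k$, so we obtain $g_{k+1}$. Finally, put $g=\lim g_k$.
\end{proof}

\begin{prop}\label{Prop:rigid}
Let $C,C'$ be reduced and $R(C)\cong R(C')$. Then $C$ and $C'$ have the same size and isomorphic arrangements.
\end{prop}

\begin{proof}
Identify both rings with $R$, and mark the data of $C'$ by primes. The torus $H=\Gm^s$ acts on $R$. It fixes $\Lambda$, and $x_i,y_i$ have weights $e_i,-e_i$. The weight space $R_a$ is the free $\Lambda$-module on $x^{[a]_+}y^{[-a]_+}$. Hence
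\begin{equation}\label{eq:recover}
\Lambda=R_0,\qquad \langle f_i\rangle=R_{e_i}\cdot R_{-e_i}.
\end{equation}
Similarly, $H'=\Gm^{s'}$ acts. By Lemma~\ref{L:commute} we may assume that $H$ and $H'$ commute. Let $\gamma\cong\Gm$ be the $k$-th factor of $H'$. We claim that $\gamma$ is a factor of $H$, up to inversion. By symmetry the factors of $H$ and $H'$ then correspond bijectively, and \eqref{eq:recover} finishes the proof.

The group $\gamma$ preserves $\Lambda$, $\Lambda x_i$ and $\Lambda y_i$. After multiplying $x_i,y_i,f_i$ by units of $\Lambda$, we may assume that $x_i$, $y_i$ and $f_i=x_iy_i$ are eigenvectors of $\gamma$. Let $\omega_i$ be the weight of $f_i$.

\smallskip\noindent
\emph{Step 1: all $\omega_i$ are zero.}
Write $R=\Pi/\fa$ equivariantly for $\gamma$, with $(\Pi,\fn)$ a power series ring. The representation
\[
\Rel(R):=\ker(\fa/\fn\fa\to\fn/\fn^2)
\]
does not depend on the presentation. Indeed, every equivariant presentation arises from a minimal one by adding variables which map to zero, and minimal ones are equivariantly isomorphic. The equations of $R(C')$ are invariant, so $\gamma$ acts trivially on $\Rel(R)$.

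Now use the presentation of $R(C)$. The $x_iy_i-f_i$ form a regular sequence, hence a basis of $\fa/\fn\fa$, with weights $\omega_i$. Therefore the $f_i$ with $\omega_i\ne0$ have linearly independent linear parts. Extend them to a system of coordinates of $\Lambda$ consisting of eigenvectors. Suppose $\omega_i\neq0$, and let $\phi\colon\Lambda\to K[[f_i]]$ kill all the other coordinates. It kills the $f_j$ with $j\ne i$ and $\omega_j\ne0$. It also kills those with $\omega_j=0$, because $K[[f_i]]$ has no nonconstant invariants. The image of $f_i$ has order one, and this is unaffected by the rescaling above. By Lemma~\ref{L:split}(3) the index $i$ is split, a contradiction.

\smallskip\noindent
\emph{Step 2: some $x_i$ has nonzero weight.}
The weights of $\gamma$ on
\[
\fm/\fm^2=\bigoplus_i(Kx_i\oplus Ky_i)\ \oplus\ \fm_\Lambda/(\fm_\Lambda^2+\langle f_1,\dots,f_s\rangle)
\]
are $1,-1,0,\dots,0$, the first two belonging to $x_k'$ and $y_k'$. Suppose that all $x_i$ have weight zero. By Step~1 so have all $y_i$. Then $\Lambda$ has a system of eigen-coordinates containing two of weights $1$ and $-1$. The $f_i$ are invariant, so they vanish on the two corresponding coordinate axes. Hence $\gamma$ has the weights $\pm1$ on the cotangent space of
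\[
\bar\Lambda:=(\Lambda/\langle f_1,\dots,f_s\rangle)_{\rm red}=(R/\langle x_1,y_1,\dots,x_s,y_s\rangle)_{\rm red}.
\]

This ring is regular, since the radical of $\langle f_1,\dots,f_s\rangle$ is generated by the $[\psi]-1$, with $\psi$ in a basis of $M_{\{1,\dots,s\}}$. It is also an $H'$-equivariant quotient of $R$. So $x_k',y_k'$ are part of a system of coordinates of $\bar\Lambda$ consisting of $H'$-eigenvectors. Killing the other coordinates gives an $H'$-equivariant map $\phi\colon R\to K[[x_k',y_k']]$. For $l\neq k$ the weight of $x_l'$ does not occur in the target. Thus $\phi(x_l')=0$ and $\phi(f_l')=0$, while $\phi(f_k')=x_k'y_k'$. By Lemma~\ref{L:split}(3), the index $k$ is split for $C'$, a contradiction.

\smallskip
So, for one $i$, the elements $x_i,y_i$ carry the weights $\pm1$, and all other weights on $\fm/\fm^2$ are zero. As the $f_j$ are invariant, $\gamma$ acts trivially on $\fm_\Lambda/\fm_\Lambda^2$, hence on $\Lambda$. Thus $\gamma$ is the $i$-th factor of $H$, up to inversion.
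\end{proof}

\begin{Bem}\label{Rk:log}
Let $p=0$. In the coordinates $\log(1+t_k)$, the ideal $\langle f_i\rangle$ is generated by the linear form with coefficient vector $\chi_i$. So $R(C)$ is a cylinder over the cone given by $\sum_ia_ix_iy_i=0$ for $a\in\ker C$. This cone is the zero fiber of the moment map of a torus representation. Such fibers, and the isomorphism problem for their quotients, are studied in \cite{HSS}.
\end{Bem}

\section{Singularities of locally acyclic cluster algebras}\label{sec:class}

We keep the assumption that $K$ is algebraically closed.

\subsection{The general case}

\begin{proof}[Proof of Theorem~\ref{Thm:A}]
(1) Choose a chart $X_S$ containing $P$. After shrinking $S$ we have $x_i(P)=0$ for all $i\in S$. Put
\[
F(P):=\{i\in S\mid x_i(P)=x_i'(P)=0\},
\]
and $t_k:=x_k/x_k(P)-1$ for $k\notin S$. The equations \eqref{eq:chart} become $x_iy_i=[b_i]-1$. For $i\in S\setminus F(P)$, the function $y_i$ is a unit at $P$. The $i$-th equation then eliminates $x_i$ and leaves the free variable $y_i-y_i(P)$, which we assign to the zero row $i$ of $B_{F(P)}$. Hence
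\begin{equation}\label{eq:local}
\widehat\cO_{X,P}\cong R(B_{F(P)}).
\end{equation}
Let $F$ be the union of the critical subsets of $F(P)$. Whether a set is critical depends only on its own columns, so $B_F$ is reduced. Lemma~\ref{L:split} shows that $R(B_{F(P)})\cong R(B_F)$, and that this ring is regular exactly when $F=\varnothing$.

(4) By Lemma~\ref{L:acyclic}, the isomorphism \eqref{eq:local} holds at all closed points for the one given seed. By \eqref{eq:chart}, the sets $F(P)$ are exactly the admissible sets. Subsets of admissible sets are admissible, so Lemma~\ref{L:split}(1) gives the singular locus.

(2) Take a seed with $s$ mutable variables, zero principal part and frozen rows $C$. Add principal coefficients and specialize them to $-1$. Then all $\lambda_i=1$, so $\{1,\dots,s\}$ is admissible and $R(C)$ occurs by (4).

Now let $C$ have no zero column. After a change of basis of $M$, its first row has no zero entry. Change the signs of columns to make this row positive, and add large multiples of it to the other rows. Then all entries are positive. If $p\ne2$, multiply the columns by powers of $2$ so that all entries of the first row have the same $2$-adic valuation. Then $Ca=0$ forces $\sum a_i$ to be even. None of these steps changes $R(C)$. The matrix
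\[
B=\begin{pmatrix}0&-C^{T}\\ C&0\end{pmatrix}
\]
belongs to a quiver in which every vertex is a sink or a source, and $\{1,\dots,s\}$ is admissible for trivial coefficients.

(3) Isomorphic arrangements give isomorphic rings, since units can be absorbed into the $x_i$. The converse is Proposition~\ref{Prop:rigid}. For $p=0$ both arrangements are linear by Remark~\ref{Rk:log}, and an isomorphism between them can be replaced by its linear part. So they are isomorphic if and only if $GC=C'D^{-1}$ for invertible matrices $G,D$ over $K$ with $D$ monomial. For a fixed underlying permutation, this is a linear system over $\QQ$ in $(G,D^{-1})$. Invertibility is an open condition, so a solution over $K$ yields one over $\QQ$.
\end{proof}

The proof of (1) works at a rational point over any field. If nothing is specialized, then $X$ is defined over the prime field, and its singular locus is compatible with every field extension.

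\begin{proof}[Proof of Corollary~\ref{Cor:B}]
(1) Let $C$ be reduced with $\rk_KC=s-1$. We may assume that $\chi_2,\dots,\chi_s$ are independent over $K$. Extend them by elements $\psi,\dots$ of $M$ to a basis of $M\otimes\ZZ_{(p)}$ such that
\[
a_1\chi_1=a_2\chi_2+\dots+a_s\chi_s+a_0\psi,\qquad a_i\in\ZZ,\quad p\nmid a_1,\quad p\mid a_0 .
\]
If $r=s-1$, put $a_0=0$. An index $i\ge2$ with $a_i\in a_0\ZZ_{(p)}$ would be split, by Lemma~\ref{L:critical}(c). Hence $a_i\ne0$, and $q_i:=q(a_i)$ is smaller than $q:=q(a_0)$ when $a_0\ne0$.

Put $t=[\psi]-1$ and eliminate the coordinates $f_2,\dots,f_s$. After rescaling $x_1$, the remaining equation is
\[
x_1y_1+(1+t)^{a_0}\prod_{i\ge2}(1+x_iy_i)^{a_i}-1=0.
\]
Expand it as in \eqref{eq:telescope}, with the factors ordered by decreasing $q(a_i)$. Then the unit in front of $(x_iy_i)^{q_i}$ is a $q_i$-th power, and the unit in front of $t^q$ is a $q$-th power. Absorbing their roots into $x_i$ and $t$ gives the stated forms. Each form is obtained by taking $a_1=1$, $a_i=q_i$ and $a_0\in\{0,q\}$, so it occurs by Theorem~\ref{Thm:A}(2).

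(2) Suppose that a proper subset $F$ of the columns is dependent over $K$. Then $R(C)$ is singular along the $x_j$-axis for every $j\notin F$. So for an isolated singularity the columns form a minimal dependent set over $K$. We are then in case (1) with all $q_i=1$, and there is no cylinder factor. This leaves $\sum x_iy_i$ and $\sum x_iy_i+t^q$, which are isolated singularities of types $A_1$ and $A_{q-1}$.
\end{proof}

\begin{Bem}\label{Rk:moduli}
Consider $C_a=\left(\begin{smallmatrix}1&0&1&1\\0&1&1&a\end{smallmatrix}\right)$ for integers $a\ge2$. For $p=0$, the six-dimensional rings $R(C_a)$ are classified by the cross-ratio of four unordered points on a line, so infinitely many are distinct.

For $p>0$, the arrangement in Theorem~\ref{Thm:A}(3) cannot be replaced by the matrix up to row operations and column scaling. Over $K$ this equivalence is too coarse, as the matrices $(p)$ and $(p^2)$ show. Over $\ZZ_{(p)}$ it is too fine: reduced plane curve singularities are finitely determined, so $R(C_a)\cong R(C_{a+p^e})$ for large $e$.
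\end{Bem}

\subsection{Trees and finite type}
Let $B$ come from a quiver whose underlying graph is a forest, with single arrows, and let all frozen variables be specialized. Call a nonempty independent set $F$ \emph{balanced} if $F$ and the edges at $F$ form a connected graph in which every vertex outside $F$ has degree two.

\begin{prop}\label{Prop:tree}
In this situation the following hold in every characteristic.
\begin{enumerate}
\item For $F$ independent, $R(B_F)\cong K[[t,x,y]]/\langle x_iy_i-\sum_{k\sim i}t_k\mid i\in F\rangle$, where $k$ runs through the neighbors of $i$.
\item An independent set indexes a minimal dependent set of columns if and only if it is balanced. For trivial coefficients, a balanced set $F$ is admissible if and only if $|F|$ is even or $p=2$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) By \eqref{eq:telescope}, $f_i=\sum_{k\sim i}\epsilon_{ik}t_k$ with units $\epsilon_{ik}$. As the graph has no cycles, there are units $\delta_i,\delta_k'$ with $\epsilon_{ik}=\delta_i\delta'_k$ for all edges at $F$. Absorb them into $x_i$ and $t_k$.

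(2) For a balanced set, each nonzero row of $B_F$ has two nonzero entries, both $\pm1$, and these rows connect $F$ like the edges of a tree. So there is one relation up to scaling, and all its coefficients are $\pm1$. This gives minimality and the admissibility criterion.

Conversely, if $F$ is minimal dependent, then every neighbor of $F$ has at least two neighbors in $F$. Start with one vertex of $F$. As long as some vertex is adjacent to exactly one chosen vertex, choose a second of its neighbors in $F$. Since there are no cycles, the process ends with a balanced subset of $F$. By minimality it equals $F$.
\end{proof}

\begin{example}
We indicate how the list in \cite[Theorem~A]{BFMS1} arises, using the seeds of that paper. Let $O$ be the set of odd indices.

In type $A_n$ there is a balanced set only for odd $n$, namely $O$, of size $(n+1)/2$. In type $D_n$ there is $\{n-1,n\}$, and for even $n$ there are two more, of size $n/2$. Type $E_7$ has one balanced set, of size three, while $E_6$ and $E_8$ have none. This explains the congruences modulo $4$ and the role of $p=2$.

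In type $B_n$, the sum $\sum_{i\in O}b_i$ is $0$ for odd $n$ and $-2e_n$ for even $n$, which leads to the singularities of type $A_1$. In type $C_n$ we have $b_n=2e_{n-1}$, and for odd $n$ also $b_n+2\sum_{i\in O\setminus\{n\}}b_i=0$. The last relation has odd coefficient sum. So both matter only for $p=2$, where they give $x_ny_n+t^2$ and $x_ny_n+\sum(x_iy_i)^2$. In type $G_2$, the column $b_1=-3e_2$ gives $x_1y_1+t^3$ for $p=3$. In type $F_4$ we have $\det B=1$, so there is no singularity.
\end{example}

\section{Resolution of singularities}\label{sec:res}

If nothing is specialized, we may work over the prime field and extend scalars afterwards. So we assume that $K$ is perfect. Fix finitely many charts which cover $X$. For a chart $X_S$ we use the notation of Section~\ref{sec:models} for $C=B_S$. Thus $M$ is the character lattice of $T$, and $\chi_i=b_i$ for $i\in S$.

\subsection{The ambient space and the centers}
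Add principal coefficients $c_1,\dots,c_n$ to one seed, invert them, and leave them unspecialized. Each chart of $X$ is the locus $c=1$ in the chart $U$ of the enlarged cluster scheme given by the same mutations and the same set $S$. Let $W$ be the union of these charts $U$. Then $X$ is the closed subscheme $V(c_1-1,\dots,c_n-1)$ of $W$.

In any seed, let $\mu_j$ be the Laurent monomial in $c$ whose exponent is the $j$-th $c$-vector. By sign coherence \cite{GHKK}, the $c$-vectors form a basis of $\ZZ^n$ \cite{NZ}. So $\mu_1,\dots,\mu_n$ are coordinates on the torus of coefficients. The equations of $U$ are
\[
1+x_iy_i=\lambda_i\mu_ix^{\chi_i},\qquad i\in S,
\]
and they can be solved for the $\mu_i$. Hence
\[
U=\Big\{\prod_{i\in S}(1+x_iy_i)\ne0\Big\}\subseteq\A^{2|S|}\times T\times T',
\]
where $T'$ is the torus with coordinates $\mu_j$, $j\notin S$. In particular, $W$ is smooth. For $F\subseteq S$ put $Z_F:=V(x_i,y_i\mid i\in F)\subseteq U$.

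\begin{lemma}\label{L:centers}
There is a finite set $\cG$ of smooth connected closed subvarieties of $W$ with the following property. For every chart $U$, intersection with $U$ is a bijection from the members of $\cG$ meeting $U$ to the $Z_F$ with $F$ a nonempty union of critical sets. Moreover, $X\cap\bigcup\cG=\Sing(X)$.
\end{lemma}

\begin{proof}
Let $g$ be a Laurent monomial in $c$, and let $Z_1(g)\subseteq W$ be the zero scheme of $dg$. If $p>0$, define $Z_{e+1}(g)\subseteq Z_e(g)$ as the zero scheme of the differential of the $p^e$-th root of $g|_{Z_e(g)}$. The following computation shows that $Z_e(g)$ is smooth and that this root exists locally. Being unique, it exists globally.

On $U$ write $g=\prod_j\mu_j^{a_j}$. Up to a constant,
\[
g=\theta\cdot\prod_{i\in S}(1+x_iy_i)^{a_i},\qquad \theta:=x^{-\sum_{i\in S}a_i\chi_i}\prod_{j\notin S}\mu_j^{a_j},
\]
where $\theta$ is a character of $T\times T'$. Therefore
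\[
d\log g=d\log\theta+\sum_{i\in S}a_i\,\frac{x_i\,dy_i+y_i\,dx_i}{1+x_iy_i}.
\]
So $Z_1(g)\cap U$ is empty unless $\theta$ is divisible by $p$ in the character lattice. In that case it equals $Z_F$ with $F=\{i\in S: p\nmid a_i\}$. For $p>0$, the restriction of $g$ to it is the $p$-th power of a function of the same shape. By induction, $Z_e(g)\cap U$ is empty unless $\theta$ is divisible by $p^e$, and then it equals $Z_F$ with $F=\{i\in S:p^e\nmid a_i\}$. The nonempty sets $F$ arising in this way are exactly the critical sets.

Let $\cG$ consist of the connected components of positive codimension of finite intersections of the $Z_e(g)$. It has the required form in each chart, and so it is finite. The last assertion follows from \eqref{eq:local} and Lemma~\ref{L:split}(1).
\end{proof}

\subsection{Two sequences of blowups}
Let $W_1\to W$ be obtained by blowing up the strict transforms of the members of $\cG$, in order of decreasing codimension. Over a chart $U$, this is pulled back from a sequence of smooth toric blowups of $\A^{2|S|}$. Hence the centers are smooth, and the exceptional divisor $E$ has simple normal crossings.

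We use Cox coordinates \cite{Cox}. Let $d$ be the number of components of $E$ over $U$. Over the preimage of $U$ there is a $\Gm^d$-torsor $\widehat U$, which is open in $\A^d\times\A^{2|S|}\times T\times T'$. Its coordinates $w_1,\dots,w_d$ define the components of $E$, and its coordinates $\xi_i,\eta_i$ satisfy
\begin{equation}\label{eq:cox}
x_i=w^{\alpha_i}\xi_i,\qquad y_i=w^{\alpha_i}\eta_i .
\end{equation}
Put $u_i:=w^{2\alpha_i}$. On $W_1$ the variables $w$ are indexed by the nonempty unions $F$ of critical sets, and $w^{\alpha_i}=\prod_{F\ni i}w_F$.

\begin{lemma}\label{L:nested}
Let $P\in\widehat U$. In the local ring of $P$ we have:
\begin{enumerate}
\item the monomials $u_i$, $i\in S$, are totally ordered by divisibility;
\item every critical set $G$ contains an index $j$ such that $\xi_j$ or $\eta_j$ is a unit and $u_j$ divides $u_i$ for all $i\in G$.
\end{enumerate}
\end{lemma}

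\begin{proof}
This is the nested set property of wonderful models \cite{DP}; we give the short argument. At each stage, the equations $\xi_i=\eta_i=0$, $i\in F$, define the strict transform of $Z_F$ until it is blown up, and the empty set afterwards. If $F,F'$ are incomparable, then $Z_{F\cup F'}$ is blown up before both, and this separates their strict transforms. So the sets $F$ with $w_F(P)=0$ form a chain, which gives (1).

Let $F$ be the largest member of the chain which does not contain $G$, or $F=\varnothing$ if there is none. If $F\ne\varnothing$, then $Z_{F\cup G}$ was blown up before $Z_F$. So the center belonging to $F$ is disjoint from the locus $\xi_i=\eta_i=0$, $i\in G\setminus F$. If $F=\varnothing$, this locus is empty on $W_1$. In both cases some $j\in G\setminus F$ has $(\xi_j(P),\eta_j(P))\ne0$. Every member of the chain containing $j$ is larger than $F$, and so contains $G$. This gives (2).
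\end{proof}

By (2), the preimage of $\bigcup\cG$ is exactly $E$.

For $J\subseteq S$ and $\chi_i\notin M_J$, write the image of $\chi_i$ in $M/M_J$ as $a$ times a primitive vector, and put $q(i,J):=q(a)$. Let $N$ be the largest of these numbers over all charts, with $N=1$ if there are none. They all divide $N$. We call the characteristic \emph{good} if $N=1$.

This holds whenever columns of $B_S$ which are independent over $\QQ$ remain independent over $K$, for all charts. So it holds for $p=0$ and, for given $\cA$, for all but finitely many $p$. It holds for all $p$ in the situation of Proposition~\ref{Prop:tree}. Indeed, a forest has at most one perfect matching, so all minors of $B_S$ are $0$ or $\pm1$.

We will use the following result of Goward \cite{Gow}. Given two effective divisors supported on a simple normal crossings divisor, finitely many blowups of intersections of two boundary components make their total transforms comparable near every point. Each $u_i$ defines a divisor over $U$, and its closure is a divisor on $W_1$ supported on $E$. Applying the result to finitely many pairs of multiples of these divisors, we obtain $W_2\to W_1$ with the following property:
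\begin{equation}\label{eq:order}
\parbox{0.8\textwidth}{over each chart, the monomials $u_i^{q}$, with $i\in S$ and $q\mid N$, are totally ordered by divisibility at every point.}
\end{equation}
These blowups are again toric over each chart, and they only substitute monomials for the $w_j$. We keep the notation $E$, $\widehat U$, $w$, $u_i$ on $W_2$. Then \eqref{eq:cox} and Lemma~\ref{L:nested}(2) remain true. In good characteristic we take $W_2=W_1$, as Lemma~\ref{L:nested}(1) allows.

\subsection{The normalization of the strict transform}
Let $\cW\to W_2$ be the stack of $N$-th roots of all components of $E$. Let $\cX$ be the normalization of the closure of $X\setminus\Sing(X)$ in $\cW$.

\begin{prop}\label{Prop:smooth}
The stack $\cX$ is smooth, and the roots of the components of $E$ cut out a simple normal crossings divisor on it. If $N=1$, then $\cX$ is the strict transform of $X$ in $W_1$.
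\end{prop}

\begin{proof}
Since $K$ is perfect, we may assume that it is algebraically closed. Let $\widehat U_N$ be obtained from $\widehat U$ by substituting $w_j=v_j^N$. The part of $\cW$ over $U$ is the quotient stack $[\widehat U_N/\Gm^d]$, where $v_j$ has weight $e_j$ and $\xi_i,\eta_i$ have weight $-N\alpha_i$. So $\widehat U_N\to\cW$ is smooth, even if $p\mid N$. Closure and normalization commute with smooth base change. It therefore suffices to show that the pullback of $\cX$ to $\widehat U_N$ is smooth over $\Spec K[v]$.

The preimage of $X$ is given by $\mu_j=1$ for $j\notin S$, which lets us drop the factor $T'$, and by
\begin{equation}\label{eq:total}
u_i\,\xi_i\eta_i=\lambda_ix^{\chi_i}-1,\qquad i\in S.
\end{equation}
Let $P$ be a closed point of this preimage, and let $\cO$ be the local ring of $\widehat U_N$ at $P$. Divisibility is understood in $\cO$. Put
\[
I:=\{i\mid \xi_i(P)=\eta_i(P)=0\}\ \subseteq\ S_0:=\{i\mid x_i(P)=y_i(P)=0\}.
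\]
For $i\notin S_0$, the monomial $u_i$ is a unit. After a translation of $T$, the point $P$ lies over $1\in T$. Then $\lambda_i=1$ for $i\in S_0$.

\smallskip\noindent
\emph{Step 1: elimination.}
We choose pivots $i_1,\dots,i_\ell\in S_0$ successively. In round $k$, put $J=\{i_1,\dots,i_{k-1}\}$. The candidates are the $i\in S_0$ with $\chi_i\notin M_J$, and we stop when there are none. To a candidate we attach the number $q_{ik}:=q(i,J)$ and the monomial $u_i^{1/q_{ik}}$ in $v$. By \eqref{eq:order}, one of these monomials is divisible by all the others. Let $i_k$ be a candidate with this property, \emph{taken from $I$ if possible}, and call its monomial $\tau_k$. Choose $\psi_k$ with $M_{J\cup\{i_k\}}=M_J\oplus\ZZ\psi_k$.

Extend $\psi_1,\dots,\psi_\ell$ to a basis $\psi_1,\dots,\psi_r$ of $M$. Put $t_k:=x^{\psi_k}-1$ for all $k$, and $\tau_k:=1$ for $k>\ell$. For $i\in S_0$ write $\chi_i=\sum_{k\le\ell}a_{ik}\psi_k$. If $a_{ik}\ne0$, then $i$ is a candidate in round $k$, and $q_{ik}$ divides $a_{ik}$. Hence
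\begin{equation}\label{eq:divides}
u_i\ \text{ divides }\ \tau_k^{q(a_{ik})}\qquad\text{whenever }a_{ik}\ne0 .
\end{equation}
For the pivot $i=i_k$ we have $u_i=\tau_k^{q(a_{ik})}$, and $a_{il}=0$ for $l>k$.

\smallskip\noindent
\emph{Step 2: every $i\in I$ is a pivot $i_l$ with $q_{il}=1$.}
Let $k\ge0$ be minimal with $\chi_i\in pM+M_{\{i_1,\dots,i_k\}}$. In each round $l\le k$, the index $i$ is a candidate with $q_{il}=1$, so $u_i\mid\tau_l$. Suppose that $i$ is not among $i_1,\dots,i_k$. By Lemma~\ref{L:critical} there is a critical set $G$ with $i\in G\subseteq\{i,i_1,\dots,i_k\}$. By Lemma~\ref{L:nested}(2), some $j\in G\setminus I$ satisfies $u_j\mid u_i$. Then $j=i_l$ for some $l\le k$, and
\[
u_i\mid\tau_l\mid u_j\mid u_i .
\]
So $i\in I$ could have been chosen in round $l$, but $j\notin I$ was chosen. This contradicts the pivot rule.

\smallskip\noindent
\emph{Step 3: a finite smooth model.}
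The ring
\[
\cB_0:=\cO[z_1,\dots,z_r]/\langle t_k-\tau_kz_k\mid 1\le k\le r\rangle
\]
is a localization of the polynomial ring $K[v,\xi,\eta,z]$. It contains $g_i:=(\lambda_ix^{\chi_i}-1)/u_i$ for every $i\in S$. This is clear for $i\notin S_0$. For $i\in S_0$, formula \eqref{eq:telescope} gives
\[
g_i=\sum_{a_{ik}\ne0}\epsilon_{ik}\,\frac{\tau_k^{q(a_{ik})}}{u_i}\,z_k^{q(a_{ik})},\qquad\epsilon_{ik}\in\cO^\times,
\]
and the fractions lie in $\cO$ by \eqref{eq:divides}. Define
\[
\cB:=\cB_0/\langle\xi_i\eta_i-g_i\mid i\in S\rangle .
\]
The equation with $i=i_k$ is, up to a unit, monic in $z_k$ of degree $q_{ik}$, with coefficients in $\cO[z_1,\dots,z_{k-1}]$. Also $z_k=t_k$ for $k>\ell$. So $\cB$ is finite over $\cO$, and $\cO\to\cB$ is onto if $N=1$.

We apply the Jacobian criterion over $K[v]$. For $i\notin I$, the derivative of the $i$-th equation with respect to $\xi_i$ or $\eta_i$ is a unit, and these variables occur in no other equation. For $i\in I$, Step~2 gives $i=i_k$ with $\tau_k=u_i$ and $p\nmid a_{ik}$. Thus
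\[
\frac{\partial g_i}{\partial z_l}=\frac{\tau_l}{u_i}\,a_{il}\,x^{\chi_i-\psi_l}
\]
is a unit for $l=k$ and is zero for $l>k$. So the Jacobian matrix has a triangular submatrix of size $|S|$ with units on the diagonal. Therefore $\cB$ is essentially smooth over $K[v]$.

In particular, $\cB$ is regular, and $v_1\cdots v_d$ is a nonzerodivisor in it. After inverting this product, $\cB$ becomes the ring defined by \eqref{eq:total}. Hence the image of $\cO\to\cB$ is the local ring of the closure of the preimage of $X\setminus\Sing(X)$, and $\cB$ is its normalization. (Both are zero if $P$ does not lie on the closure.) This proves all assertions.
\end{proof}

The case $N=1$ gives the following.

\begin{prop}\label{Prop:good}
In good characteristic, blowing up the strict transforms of the members of $\cG$, in order of decreasing codimension, is an embedded resolution of $X\subseteq W$. It does not change the regular locus of $X$. \qed
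\end{prop}

\begin{proof}[Proof of Corollary~\ref{Cor:D}]
We may assume that $K$ is algebraically closed. Let $X'\to X$ be the resolution of Proposition~\ref{Prop:good}, and keep the notation of the preceding proof, with $v=w$. On a chart, the canonical sheaf of $X$ is generated by the residue $\Omega$ of $dx\,dy\,dt$ along the equations \eqref{eq:chart}. Pull $\Omega$ back to $\Spec\cB$ as a form relative to $K[w]$. The factor $u_i$ coming from $dx_i\,dy_i$ cancels the factor $u_i$ of the $i$-th equation, and $dt_k=\tau_k\,dz_k$. So the pullback is $\prod_k\tau_k$ times a generator of the relative canonical module.

On the Cox torsor, the differentials relative to $K[w]$ are the pullback of the differentials of $X'$ with logarithmic poles along $E$. Hence the discrepancy of a component of $X'\cap\{w_F=0\}$ through $P$ is $\ord_{w_F}(\prod_k\tau_k)-1$. Take $i\in F$. We have $\chi_i\ne0$, for otherwise the chart would have the factor $x_iy_i=0$ and would not be normal. So $i$ is a candidate in the first round, and $w_F^2\mid u_i\mid\tau_1$. All discrepancies of the resolution are therefore at least $1$. Finally, $\cA\otimes K$ is normal by \cite[Theorem~4.2]{M13}.
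\end{proof}

\subsection{Arbitrary characteristic}
We need the following theorem.

\begin{Thm}[Bergh {\cite[Theorem~1.2]{Bergh}}]\label{Thm:Bergh}
Let $\cX$ be a smooth algebraic stack of finite presentation over $K$, with finite inertia and diagonalizable stabilizers, equipped with an ordered simple normal crossings divisor. There is a sequence of blowups in smooth centers and of root constructions along boundary components after which the coarse space is smooth and the image of the boundary has simple normal crossings. Here the boundary includes the new exceptional divisors. The sequence is functorial for smooth stabilizer preserving morphisms.
\end{Thm}

\begin{proof}[Proof of Theorem~\ref{Thm:C}]
(1) The stack $\cX$ is finite over $\cW$. So it has finite inertia, and its stabilizers are subgroup schemes of products of the group scheme of $N$-th roots of unity, hence diagonalizable. By Proposition~\ref{Prop:smooth}, Theorem~\ref{Thm:Bergh} applies. Let $Y$ be the resulting coarse space.

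The complement of the boundary in $\cX$ is the scheme $X\setminus\Sing(X)$. It is left unchanged, by functoriality for its morphisms to $\cX$ and to $\Spec K$. Hence the preimage of $\Sing(X)$ in $Y$ is the boundary, a simple normal crossings divisor $E_1+\dots+E_h$.

Every step of the construction is finite, a root construction, or a blowup with center over $\Sing(X)$. Root constructions do not change the coarse space. For a blowup, a negative multiple of the exceptional divisor descends to a relatively ample divisor on the coarse space. So $Y\to X$ is projective, and there is an effective divisor $\Gamma$ with support $E_1\cup\dots\cup E_h$ such that $-\Gamma$ is ample.

(2) We re-embed $X$, following an idea of Tevelev \cite{Tev}. For large $k$ put $\Gamma_0:=k\Gamma$, and $\Gamma_j:=k\Gamma+E_j$ for $1\le j\le h$. Then all $\cO_Y(-\Gamma_j)$ are very ample over $X$. Their sections are regular functions on $X$. Indeed, the section ring of $-\Gamma$ is finitely generated, and its generators of positive degree vanish over $\Sing(X)$. So its elements of large degree lie in the conductor of the normalization of $X$.

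Embed $X$ in $\A^{\nu}\times\prod_{j=0}^h\A^{\nu_j}$. For the first factor use generators of the algebra $K[X]$. For the others use $\nu_j\ge2$ generators of the ideal $H^0(Y,\cO_Y(-\Gamma_j))$. Blow up the origin of each factor $\A^{\nu_j}$ in turn. We obtain a smooth toric variety $V$ with exceptional divisors $D_0,\dots,D_h$. The strict transform of $X$ is $Y$, and $D_j|_Y=\Gamma_j$.

It remains to achieve transversality. The map
\[
\iota\colon\ZZ^h\to\ZZ^{h+1},\qquad e_i\mapsto(\ord_{E_i}\Gamma_j)_j,
\]
is a split injection, since $\Gamma_j-\Gamma_0=E_j$. Apply \cite{Gow} to the positive and negative parts of the linear forms which define the cone $\sigma=\iota(\RR_{\ge0}^h)$. This gives a sequence $V'\to V$ of blowups of boundary strata, starting with the boundary $\sum D_j$. It corresponds to a regular subdivision $\Sigma$ of $\RR_{\ge0}^{h+1}$ in which $\sigma$ is a union of cones.

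The fan $\iota^{-1}\Sigma$ on $\RR^h_{\ge0}$ is regular too. It defines a toroidal modification $Y'\to Y$, which is smooth with simple normal crossings boundary, and a proper morphism $Y'\to V'$. For a cone $\rho\subseteq\sigma$ of $\Sigma$, the lattice points of $\rho^\vee$ map onto those of $(\iota^{-1}\rho)^\vee$. So $Y'\to V'$ is a closed immersion, and $Y'$ is the strict transform of $X$. The exceptional divisor of a ray of $\Sigma$ misses $Y'$ if the ray is not in $\sigma$. Otherwise it cuts out the reduced boundary divisor of the same ray. Hence $Y'$ has simple normal crossings with the exceptional divisors. All centers are smooth, torus invariant and disjoint from the regular locus of $X$.
\end{proof}

\end{document}
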